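\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^1}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\e{\varepsilon}

\begin{document}

\title[]{A Lindel\"of theorem for the first Dirichlet eigenvalue of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix the outer normals of a convex polygon. We prove that, up to translations and dilations, exactly one convex polygon with these normals has a first Dirichlet eigenfunction whose squared gradient has the same mean on all sides. This polygon is the unique minimizer of the eigenvalue at fixed area in its class. In particular, a stationary convex polygon is determined by its angles, and an equiangular one is regular. The result follows from a strengthening of the infinitesimal Brunn--Minkowski inequality, valid for every convex polygon: the second variation of the eigenvalue dominates minus the second variation of the area, with an explicit factor. This inequality comes from a monotonicity formula along the level lines of the $P$-function.
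\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{s:main}

The isoperimetric problem for convex polygons splits into two questions: where to place the sides once their directions are given, and how to choose the directions. The first is answered by the theorem of Lhuilier and Lindel\"of \cite{Lin}. Among convex polygons with given outer normals and area, the one circumscribed about a disc has the least perimeter, and it is the only critical point. We prove the corresponding theorem for the first Dirichlet eigenvalue.

For a convex polygon $D$ with sides $S_1,\dots,S_n$, let
$$
\lambda(D):=\min\Big\{\int_D|\nabla w|^2\,dx\ :\ w\in H^1_0(D),\ \int_Dw^2\,dx=1\Big\},
$$
and let $u$ be the positive minimizer. The product $|D|\lambda(D)$ is stationary under parallel displacements of the sides if and only if there is a constant $c$ such that
\begin{equation}\label{f:first}
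\frac1{|S_j|}\int_{S_j}|\nabla u|^2\,ds=c\qquad\forall j=1,\dots,n .
\end{equation}
It is stationary under all variations of the vertices if and only if, in addition,
\begin{equation}\label{f:second}
\text{the barycenter of $|\nabla u|^2ds$ on $S_j$ is the midpoint of $S_j$}\qquad\forall j=1,\dots,n ;
\end{equation}
see \cite{FV19}. In that case we call $D$ \emph{stationary}. These conditions are the polygonal form of Serrin's overdetermined problem \cite{Se}.

We recall what is known. P\'olya and Szeg\"o \cite{PS} conjectured that the regular $n$-gon minimizes $\lambda$, and maximizes the torsional rigidity, among $n$-gons of given area. Bogosel and Bucur \cite{BoBu} computed the Hessian of $\lambda$ with respect to the vertices and studied its sign at the regular polygon. For torsion, Bogosel, Bucur and Fragal\`a proved the conjecture locally in \cite{BBF1} and globally in \cite{BBF2}. For the eigenvalue it was proved by Wang \cite{Wang} and by Li \cite{Li}.

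These theorems identify the best $n$-gon. They do not exclude other critical points, and they say nothing about a class of polygons which does not contain the regular one. On critical points, Fragal\`a and Velichkov \cite{FV19} showed that a stationary triangle is equilateral. The work closest to ours is that of Gui, Hu, Huang, Li and Yang \cite{GHHLY} on torsional rigidity. They proved that the analogue of \eqref{f:first} determines a convex polygon with given normals and area, and that the analogue of \eqref{f:second} then forces it to be regular. To our knowledge, neither statement is known for the eigenvalue. Our main result is the first of them, for arbitrary normals.

Write $e(\theta):=(\cos\theta,\sin\theta)$. Throughout the paper $n\ge3$, indices are taken modulo $n$, and $\nu_j=e(\theta_j)$, where
$$
\theta_1<\dots<\theta_n<\theta_{n+1}=\theta_1+2\pi,\qquad \alpha_j:=\theta_{j+1}-\theta_j\in(0,\pi).
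$$

\begin{theorem}\label{t:main}
Up to translations and dilations, there is exactly one convex polygon $D^*$ with outer normals $\nu_1,\dots,\nu_n$ which satisfies \eqref{f:first}. Every convex polygon $D$ whose outer normals belong to $\{\nu_1,\dots,\nu_n\}$ satisfies
\begin{equation}\label{f:main}
|D|\lambda(D)\ge|D^*|\lambda(D^*),
\end{equation}
with strict inequality unless $D$ is obtained from $D^*$ by a translation and a dilation.
\end{theorem}

\begin{corollary}\label{c:sym}
Two convex polygons which satisfy \eqref{f:first} and have the same cyclic sequence of angles are similar. A convex polygon satisfying \eqref{f:first} has all the symmetries of its set of normals. In particular, if it is equiangular, it is regular.
\end{corollary}

We do not prove that \eqref{f:first} and \eqref{f:second} together force the angles to be equal. That part of the polygonal Serrin problem for $\lambda$ is left open, and Theorem \ref{t:main} reduces it to a question about the angles alone.

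The difficulty in Theorem \ref{t:main} is the following. With the normals fixed, a polygon is described by its support numbers. The perimeter is linear in these variables and $|D|^{1/2}$ is concave, which gives Lindel\"of's theorem. The function $\lambda^{-1/2}$ is concave too, by the inequality of Brascamp and Lieb \cite{BL} (see also \cite{Co,Je}). So we have to study a quotient of two concave functions. The Brunn--Minkowski inequalities give the sign of each Hessian, but they do not compare them. We obtain the comparison from three ingredients.

\begin{itemize}
\item We write the second variation of $\lambda$ under parallel displacements as the energy of a solution of the Helmholtz equation, with no contribution from the vertices (Section \ref{s:variation}).
\item We slice this energy along the level lines of $P=|\nabla u|^2+\lambda u^2$, parametrized by the direction of $\nabla u$. On each slice the quadratic form of the area appears. After subtracting a multiple of $u$ which depends on the level, every slice is nonnegative by Minkowski's inequality, and every slice meeting all the sides dominates the Hessian of the area (Section \ref{s:comparison}).
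\item Under \eqref{f:first}, the levels meeting all the sides include all those up to $c$, because a maximum exceeds a mean. This is exactly the amount needed to make every critical point a nondegenerate local minimum. A compactness argument which rules out vanishing sides then gives uniqueness (Sections \ref{s:compactness} and \ref{s:conclusion}).
\end{itemize}

Some of the tools are classical. For the $P$-function see \cite{Sp}. The equation for the argument of the gradient is the one used by Hamel and Nadirashvili \cite{HN}, and factoring $|\nabla u|$ out of a test function goes back to Sternberg and Zumbrun \cite{SZ}. We have not found elsewhere the monotonicity formula of Section \ref{s:proof-comparison} or the inequality it yields, Theorem \ref{t:comparison}.

Section \ref{s:summary} states the intermediate results and derives Theorem \ref{t:main} from them. They are proved in the remaining sections.

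\section{Summary of the proof of Theorem \ref{t:main}}\label{s:summary}

\subsection{Support numbers and the quadratic form of the area}\label{s:area}

For $h\in\R^n$ set $D(h):=\{x:x\cdot\nu_j<h_j\ \forall j\}$ and
$$
\ell_j(h):=\frac{h_{j+1}-h_j\cos\alpha_j}{\sin\alpha_j}+\frac{h_{j-1}-h_j\cos\alpha_{j-1}}{\sin\alpha_{j-1}} .
$$
The convex polygons with normals $\nu_1,\dots,\nu_n$ are the sets $D(h)$ with $h$ in the open convex cone $\C:=\{h:\ell_j(h)>0\ \forall j\}$. For such $h$,
$$
|S_j|=\ell_j(h),\qquad |D(h)|=\frac12\sum_jh_j\ell_j(h),\qquad \frac{\partial|D(h)|}{\partial h_j}=\ell_j(h).
$$
If a polygon has only some of these normals, its support numbers belong to $\overline\C$, and $\ell_j=0$ for the missing sides. Translations correspond to the vectors $(a\cdot\nu_j)_j$, $a\in\R^2$. For $\delta\in\R^n$ we put
$$
\A(\delta):=-\sum_j\delta_j\ell_j(\delta)=-\frac{d^2}{dt^2}|D(h+t\delta)| .
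$$
For $k\in H^1(\Sp)$, with $\Sp=\R/2\pi\mathbb Z$, let
$$
Q(k):=\int_0^{2\pi}\big(k'^2-k^2\big)\,d\theta .
$$
We use the same letter for a quadratic form and for its bilinear form.

Let $k_\delta$ be the continuous function with $k_\delta(\theta_j)=\delta_j$ and $k_\delta''+k_\delta=0$ on each interval $(\theta_j,\theta_{j+1})$. Integration by parts gives $Q(k_\delta)=\A(\delta)$. It also shows that $k_\delta$ is $Q$-orthogonal to the functions vanishing at all the points $\theta_j$. On those functions $Q\ge0$, because $\alpha_j<\pi$. Hence
\begin{equation}\label{f:interp}
\A(\delta)=Q(k_\delta)=\min\big\{Q(k):k\in H^1(\Sp),\ k(\theta_j)=\delta_j\ \forall j\big\}.
\end{equation}

We use Minkowski's inequality in the following form.

\begin{lemma}\label{l:mink}
Let $\mu$ be a finite positive measure on $\Sp$, not concentrated on two antipodal points, with $\int e(\theta)\,d\mu=0$. If $k\in H^1(\Sp)$ and $\int k\,d\mu=0$, then $Q(k)\ge0$, with equality only if $k(\theta)=a\cdot e(\theta)$ for some $a\in\R^2$.
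\end{lemma}

\begin{proof}
By Minkowski's existence theorem \cite{Sch}, $\mu=k_0''+k_0$, where $k_0$ is the support function of a convex body $K$ of positive area. Thus $Q(k_0)=-2|K|<0$ and $Q(k,k_0)=-\int k\,d\mu=0$. Since $\int k_0\,d\theta>0$, there is $s\in\R$ such that $k-sk_0$ has mean zero. By Wirtinger's inequality,
$$
0\le Q(k-sk_0)=Q(k)-2s^2|K| .
$$
If $Q(k)=0$, then $s=0$ and equality holds in Wirtinger's inequality.
\end{proof}

\subsection{Variations of the eigenvalue under parallel displacements}\label{s:variation}

For $h\in\C$ we write $\lambda(h):=\lambda(D(h))$. Given $D=D(h)$ and $\lambda=\lambda(h)$, let
$$
E(v):=\int_D\big(|\nabla v|^2-\lambda v^2\big)\,dx,\qquad v\in H^1(D).
$$
The next statement is Hadamard's formula in our setting. Because of the corners, we include a proof in Section \ref{s:proof-variation}.

\begin{proposition}\label{p:variation}
The function $\lambda$ is smooth on $\C$, and
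\begin{equation}\label{f:hadamard}
\frac{\partial\lambda}{\partial h_j}=-\int_{S_j}|\nabla u|^2\,ds .
\end{equation}
Let $\delta\in\R^n$ satisfy
\begin{equation}\label{f:tangent}
\sum_j\delta_j\int_{S_j}|\nabla u|^2\,ds=0 .
\end{equation}
Then there is $v\in H^1(D)$ such that
\begin{equation}\label{f:v}
\Delta v+\lambda v=0\ \text{ in }D,\qquad v=\delta_j|\nabla u|\ \text{ on }S_j\quad\forall j,
\end{equation}
and $\nabla^2\lambda(h)[\delta,\delta]=2E(v)$.
\end{proposition}

\subsection{Comparison between the Hessians of the eigenvalue and of the area}\label{s:comparison}

The following inequality is the core of the paper. It holds for every convex polygon, critical or not, and is proved in Section \ref{s:proof-comparison}.

\begin{theorem}\label{t:comparison}
Let $h\in\C$, and set
$$
m:=\min_{1\le j\le n}\ \max_{S_j}|\nabla u|^2 .
$$
Then every $\delta\in\R^n$ satisfying \eqref{f:tangent} satisfies
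\begin{equation}\label{f:comparison}
\nabla^2\lambda(h)[\delta,\delta]\ \ge\ m\,\A(\delta).
\end{equation}
\end{theorem}

The Brunn--Minkowski inequality for $\lambda$ amounts to the nonnegativity of the left-hand side of \eqref{f:comparison}. As an example, for the rectangles with sides $1+t$ and $1-t$, at $t=0$, the two sides of \eqref{f:comparison} are $12\pi^2$ and $8\pi^2$.

\subsection{Sides do not vanish}\label{s:compactness}

Let $\C_0$ be the set of $h\in\C$ orthogonal to all translation vectors. It is an open convex cone in a space $X$ of dimension $n-2$, and it contains exactly one translate of each polygon. For $\e>0$ define the translation invariant functions
$$
L(h):=\lambda(h)+|D(h)|,\qquad L_\e(h):=L(h)+\e\sum_j\frac1{\ell_j(h)} .
$$
In Section \ref{s:proof-compactness} we prove:

\begin{proposition}\label{p:compactness}
Let $K>0$.
\begin{itemize}
\item[(i)] For every $\e>0$, the set $\{h\in\C_0:L_\e(h)\le K\}$ is compact.
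\item[(ii)] There is $\ell_0>0$, depending only on $K$ and on the normals, such that $|\nabla u|^2\le\frac12$ on $S_j$ whenever $h\in\C$, $L(h)\le K$ and $\ell_j(h)\le\ell_0$.
\item[(iii)] If $\e_i\to0$ and $h^i\in\C_0$ is a critical point of $L_{\e_i}$ with $L(h^i)\le K$, then a subsequence of $(h^i)$ converges to a point of $\C_0$, which is a critical point of $L$.
\end{itemize}
\end{proposition}

\subsection{Conclusion}\label{s:conclusion}

By \eqref{f:hadamard}, $h$ is a critical point of $L$ if and only if $D(h)$ satisfies \eqref{f:first} with $c=1$. A dilation by a factor $s$ multiplies $c$ by $s^{-4}$. So every polygon satisfying \eqref{f:first} has exactly one dilate which is critical for $L$. Moreover,
\begin{equation}\label{f:scaling}
\min_{s>0}L(sh)=2\sqrt{|D(h)|\lambda(h)} .
\end{equation}

\smallskip
\emph{Every critical point is a nondegenerate local minimum.} Let $h\in\C_0$ be critical for $L$. The functions $\lambda$ and $|D|$ are homogeneous of degrees $-2$ and $2$, so $\lambda(h)=|D(h)|$. Write $\delta\in X$ as $\delta=\delta^0+sh$, with $\delta^0\in X$ and $\sum_j\delta^0_j\ell_j(h)=0$. By criticality, $\delta^0$ satisfies \eqref{f:tangent}. Thus the first derivatives of both $\lambda$ and $|D|$ vanish in the direction $\delta^0$. By homogeneity, so do their mixed second derivatives in the directions $h$ and $\delta^0$. Theorem \ref{t:comparison} gives
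\begin{equation}\label{f:hessian}
\nabla^2L(h)[\delta,\delta]=8\lambda s^2+\nabla^2\lambda(h)[\delta^0,\delta^0]-\A(\delta^0)\ \ge\ 8\lambda s^2+(m-1)\A(\delta^0).
\end{equation}
On each side, $|\nabla u|^2$ is continuous, has mean $1$, and vanishes at the endpoints (see \eqref{f:corner} below). Therefore $m>1$. Apply Lemma \ref{l:mink} to $k_{\delta^0}$ and to the measure with masses $\ell_j(h)$ at the points $\theta_j$. It gives $\A(\delta^0)>0$ unless $\delta^0$ is a translation vector, that is, unless $\delta^0=0$. So the form \eqref{f:hessian} is positive definite on $X$.

\smallskip
\emph{Existence.} By Proposition \ref{p:compactness}(i), $L_\e$ has a minimizer in $\C_0$. Clearly $\min L_\e\to\inf_{\C_0}L$ as $\e\to0$. By (iii), a sequence of these minimizers converges to some $h^*\in\C_0$, and $h^*$ minimizes $L$. Set $D^*:=D(h^*)$.

\smallskip
\emph{Uniqueness.} Suppose that $L$ has two critical points in $\C_0$. Choose $K$ larger than the maximum of $L$ on the segment joining them. By the implicit function theorem, for small $\e$ the function $L_\e$ has two distinct critical points near them, and these are joined by a segment contained in the compact set $Z:=\{h\in\C_0:L_\e(h)\le K\}$.

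The functions $L_\e$ converge to $L$ in $C^2_{\rm loc}(\C_0)$. Hence \eqref{f:hessian} and Proposition \ref{p:compactness}(iii) show that, for small $\e$, all critical points of $L_\e$ in $Z$ are nondegenerate local minima. In particular they are finitely many, and every trajectory of the negative gradient flow of $L_\e$ starting in $Z$ converges to one of them. Their basins of attraction are relatively open and disjoint, and they cover $Z$. A segment contained in $Z$ cannot meet two of them, a contradiction.

\smallskip
\emph{Polygons with fewer sides.} By \eqref{f:scaling}, Theorem \ref{t:main} is proved for polygons having all the $n$ normals. The eigenvalue is continuous under Hausdorff convergence of convex bodies, so \eqref{f:main} also holds when a normal $\nu_j$ is missing from $D$.

Suppose that equality holds for such a polygon, and dilate it so that $\lambda(D)+|D|=L(h^*)$. Let $D_t$ be obtained by cutting off a corner of $D$, to depth $t$, with a line of outer normal $\nu_j$. Call $S(t)$ the new side. We apply \eqref{f:hadamard} and Proposition \ref{p:compactness}(ii) to the normals of $D_t$. For small $t>0$ they give
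$$
\frac d{dt}\big(\lambda(D_t)+|D_t|\big)=\int_{S(t)}\big(|\nabla u_t|^2-1\big)\,ds<0,
$$
where $u_t$ is the normalized eigenfunction of $D_t$. Thus $\lambda(D_t)+|D_t|<L(h^*)$, which contradicts \eqref{f:main}. This proves Theorem \ref{t:main}.

\smallskip
For Corollary \ref{c:sym}, note that two polygons with the same cyclic sequence of angles have the same normals after a rotation. Next, let $D$ satisfy \eqref{f:first} and have its barycenter at the origin. If an orthogonal map $R$ preserves the set of normals, then $RD$ satisfies \eqref{f:first} and has the same normals, area and barycenter as $D$. Hence $RD=D$. \qed

\section{Proof of Proposition \ref{p:variation}}\label{s:proof-variation}

We first fix some notation, which is also used in the next section. The function $u$ is analytic up to the open sides, by odd reflection, and $\nabla u\ne0$ there by Hopf's lemma.

Let $A_j$ be the vertex between $S_j$ and $S_{j+1}$, let $\gamma=\gamma_j:=\pi/(\pi-\alpha_j)>1$, and let $(r,\phi)$, $0<\phi<\pi/\gamma$, be polar coordinates at $A_j$. Near $A_j$, an $H^1$ solution of $\Delta w+\lambda w=0$ which vanishes on both sides has an expansion $\sum_{k\ge1}c_kJ_{k\gamma}(\sqrt\lambda\,r)\sin(k\gamma\phi)$. For $w=u$ we have $c_1>0$, because $u>0$. Hence, for some $b_j,\sigma>0$,
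\begin{equation}\label{f:corner}
u=b_jr^\gamma\sin(\gamma\phi)+O(r^{\gamma+\sigma}),\qquad |\nabla u|=b_j\gamma\, r^{\gamma-1}\big(1+O(r^\sigma)\big),
\end{equation}
and these expansions may be differentiated. In particular $u\in H^2(D)\cap C^1(\overline D)$. We set
$$
G:=|\nabla u|^2,\qquad P:=G+\lambda u^2 .
$$
Where $G\neq0$, we define $\theta\in\Sp$ by $-\nabla u=|\nabla u|\,e(\theta)$. Thus $\theta=\theta_j$ on $S_j$. Denoting partial derivatives by subscripts and using $\Delta u=-\lambda u$, we find
\begin{equation}\label{f:conjugate}
G\,\nabla\theta=u_1\nabla u_2-u_2\nabla u_1=\tfrac12\,(P_2,-P_1).
\end{equation}

\medskip
\underbar{Step 1} (Pulling back to a fixed polygon). Given $\delta\in\R^n$, define $a_j\in\R^2$ by $a_j\cdot\nu_j=\delta_j$ and $a_j\cdot\nu_{j+1}=\delta_{j+1}$. Triangulate $D$ by diagonals, and let $Y=(Y^1,Y^2)$ be the continuous piecewise affine field with $Y(A_j)=a_j$. Then $Y\cdot\nu_j=\delta_j$ on $S_j$, and ${\rm Id}+tY$ maps $D$ onto $D(h+t\delta)$ for small $t$. Let $M$ be the Jacobian matrix of $Y$. On $H^1_0(D)$ consider the forms
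$$
B^t(w):=\int_D\Big(|(I+tM)^{-T}\nabla w|^2-\lambda w^2\Big)\det(I+tM)\,dx=E(w)+tB_1(w)+t^2B_2(w)+\dots
$$
Their coefficients depend analytically on $t\delta$, and the first eigenvalue is simple. By analytic perturbation theory \cite{Kato}, $\lambda$ is smooth on $\C$, and the pulled back normalized eigenfunction $u^t=u+t\dot u+O(t^2)$ is smooth in $t$, with values in $H^1_0(D)$. We have
\begin{equation}\label{f:Bt}
\lambda(h+t\delta)-\lambda=B^t(u^t).
\end{equation}

Put $f:=Y\cdot\nabla u\in H^1(D)$. For $\varphi\in C^\infty_c(D)$, an integration by parts gives
$$
B_1(u,\varphi)=-E(f,\varphi)-E(u,Y\cdot\nabla\varphi)=-E(f,\varphi).
$$
By density, $B_1(u,\varphi)=-E(f,\varphi)$ for all $\varphi\in H^1_0(D)$. Since $E(u,\cdot)=0$ on $H^1_0(D)$, the coefficient of $t$ in \eqref{f:Bt} is
$$
B_1(u)=-E(f,u)=-\int_{\partial D}f\,\partial_\nu u\,ds=-\sum_j\delta_j\int_{S_j}G\,ds .
$$
This proves \eqref{f:hadamard}.

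Now assume \eqref{f:tangent}. Differentiating the eigenvalue equation gives $E(\dot u,\varphi)+B_1(u,\varphi)=0$ for all $\varphi\in H^1_0(D)$. So $v:=\dot u-f$ solves \eqref{f:v}. The coefficient of $t^2$ in \eqref{f:Bt} is
$$
\tfrac12\nabla^2\lambda(h)[\delta,\delta]=E(\dot u)+2B_1(u,\dot u)+B_2(u)=E(v)-E(f)+B_2(u).
$$

\medskip
\underbar{Step 2} (The identity $B_2(u)=E(f)$). Expanding $B^t$ and using $M^2=({\rm tr}\,M)M-(\det M)I$, we obtain
\begin{equation}\label{f:B2}
B_2(u)=\int_D\Big(|M^T\nabla u|^2-P\det M\Big)\,dx .
\end{equation}
On the other hand, $\nabla f=M^T\nabla u+\sum_kY^k\nabla u_k$ and $\nabla u_i\cdot\nabla u_k-\lambda u_iu_k={\rm div}(u_i\nabla u_k)$. Integrating by parts, we get
\begin{align*}
E(f)={}&\int_D|M^T\nabla u|^2\,dx+\int_D\big(Y^2\nabla Y^1-Y^1\nabla Y^2\big)\cdot\big(u_1\nabla u_2-u_2\nabla u_1\big)\,dx\\
&+\int_{\partial D}f\;Y\cdot\partial_\nu\nabla u\,ds .
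\end{align*}
The vertices do not contribute, since by \eqref{f:corner} the boundary terms on circles of radius $r$ around them are $O(r^{2\gamma-2})$.

Let $\omega:=Y^1dY^2-Y^2dY^1$, so that $d\omega=2\det M\,dx$. By \eqref{f:conjugate}, the second integral equals
$$
\frac12\int_DdP\wedge\omega=\frac12\int_{\partial D}P\,\omega-\int_DP\det M\,dx .
$$
On $S_j$ write $Y=\delta_j\nu_j+\eta\,\tau_j$, where $\tau_j$ is the counterclockwise unit tangent. There $\omega=\delta_j\,d\eta$. Since $\partial^2_{\nu\nu}u=0$ on $S_j$, we also have $f\,Y\cdot\partial_\nu\nabla u\,ds=\frac12\delta_j\eta\,dP$. So the boundary terms on $S_j$ add up to $\frac12\delta_j\int_{S_j}d(\eta P)$. This is zero because $P$ vanishes at the vertices. Comparing with \eqref{f:B2} gives $E(f)=B_2(u)$. \qed

\section{Proof of Theorem \ref{t:comparison}}\label{s:proof-comparison}

Let $v$ be given by Proposition \ref{p:variation}. We have to prove that $E(v)\ge\frac m2\A(\delta)$.

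The function $v$ is smooth on $\overline D$ away from the vertices. Near $A_j$, the function $v+a_j\cdot\nabla u$ is an $H^1$ solution of the Helmholtz equation vanishing on both sides, so it is $O(r^\gamma)$. By \eqref{f:corner},
\begin{equation}\label{f:vbound}
|v|\le C|\nabla u|\qquad\text{near the vertices.}
\end{equation}

\medskip
\underbar{Step 1} (The level lines of $P$). Let $\psi:=-\log u$, $\rho:=|\nabla\psi|$ and $W:=\nabla^2\psi$. The function $\psi$ is convex \cite{BL} and solves $\Delta\psi=\lambda+\rho^2$. By the constant rank theorem \cite{CF,KL}, the Hessian of a convex solution of this equation has constant rank. Since $\psi\to+\infty$ at $\partial D$, the map $\nabla\psi$ is onto $\R^2$, so $\det W\not\equiv0$. Hence $W$ is positive definite in $D$. In particular $u$ has a single critical point $o$ in $D$, a nondegenerate maximum.

From $P=u^2(\lambda+\rho^2)$ and ${\rm tr}\,W=\lambda+\rho^2$ we get
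\begin{equation}\label{f:gradP}
\nabla P=2u^2\big(W-({\rm tr}\,W)I\big)\nabla\psi=-2u^2(\det W)\,W^{-1}\nabla\psi .
\end{equation}
Since $\nabla u=-u\nabla\psi$ and $\nabla\rho=W\nabla\psi/\rho$, it follows that
\begin{equation}\label{f:signs}
\nabla P\cdot\nabla u>0,\qquad\nabla P\cdot\nabla\rho=-2u^2\rho\det W<0\qquad\text{in }D\setminus\{o\}.
\end{equation}
So $P$ increases strictly along the trajectories of $\nabla u$, including those issuing from the open sides. All of them tend to $o$. Thus $o$ is the only maximum point of $P$ in $\overline D$. Set $p_*:=P(o)$ and
$$
U_p:=\{x\in D:P(x)>p\},\qquad\Sigma_p:=\{x\in D:P(x)=p\},\qquad0<p<p_* .
$$
The set $U_p$ is forward invariant under the flow of $\nabla u$, which contracts its compact subsets to $o$. So $U_p$ is connected and simply connected.

Call $p\in(0,p_*)$ \emph{regular} if it is not a critical value of the restriction of $P$ to an open side. By analyticity, the other values form a locally finite subset of $(0,p_*)$. For regular $p$, the boundary $\partial U_p$ is a Jordan curve which avoids the vertices. It consists of $\Sigma_p\ne\emptyset$ and of finitely many segments contained in the sides. We denote its outer unit normal by $N$.

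Traverse $\partial U_p$ counterclockwise. On the segments $\theta$ is constant. On $\Sigma_p$ we have $N=-\nabla P/|\nabla P|$, and \eqref{f:conjugate} gives
\begin{equation}\label{f:theta}
\partial_N\theta=0,\qquad\frac{d\theta}{ds}=|\nabla\theta|=\frac{|\nabla P|}{2G}>0\qquad\text{on }\overline{\Sigma_p} .
\end{equation}
The total increment of $\theta$ is $2\pi$, because the only zero of $\nabla u$ in $\overline{U_p}$ has index one. Consequently:

\begin{itemize}
\item[$(*)$] A Lipschitz function on $\partial U_p$ which is constant on each of the segments is a Lipschitz function of $\theta\in\Sp$. If $p<m$, every side $S_j$ contains one of these segments, and on it $\theta=\theta_j$.
\end{itemize}

\medskip
\underbar{Step 2} (A family of bilinear forms). Let $w,\zeta$ be solutions of $\Delta w+\lambda w=0$ in $D$ which are smooth on $\overline D$ away from the vertices. Write $\widehat w:=w/|\nabla u|$. For regular $p$ we define
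\begin{equation}\label{f:Ep}
\begin{aligned}
\E_p(w,\zeta)&:=\int_{\partial U_p}G\,\widehat\zeta\,\partial_N\widehat w\,ds\\
&\phantom{:}=\int_{U_p}\big(\nabla w\cdot\nabla\zeta-\lambda w\zeta\big)\,dx-\int_{\Sigma_p}w\zeta\,\partial_N\log|\nabla u|\,ds .
\end{aligned}
\end{equation}
The second equality follows from Green's formula and from $\partial_\nu|\nabla u|=0$ on the sides. It shows that $\E_p$ is symmetric.

The field $\nabla u=-|\nabla u|e(\theta)$ solves the Helmholtz equation. Therefore $\Delta|\nabla u|=(|\nabla\theta|^2-\lambda)|\nabla u|$ in $D\setminus\{o\}$, and hence ${\rm div}(G\nabla\widehat w)=-G|\nabla\theta|^2\widehat w$. For regular $p<p'$, the divergence theorem gives
$$
\E_p(w,\zeta)-\E_{p'}(w,\zeta)=\int_{\{p<P<p'\}}G\Big(\nabla\widehat w\cdot\nabla\widehat\zeta-|\nabla\theta|^2\,\widehat w\,\widehat\zeta\Big)\,dx .
$$
The integrand is bounded, since the domain of integration stays away from $o$ and from the vertices. By the coarea formula, $p\mapsto\E_p(w,\zeta)$ extends to a locally absolutely continuous function on $(0,p_*)$, and for almost every $p$
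\begin{equation}\label{f:derivative}
-\frac d{dp}\E_p(w,\zeta)=\int_{\Sigma_p}\frac G{|\nabla P|}\Big(\nabla\widehat w\cdot\nabla\widehat\zeta-|\nabla\theta|^2\,\widehat w\,\widehat\zeta\Big)\,ds .
\end{equation}

\medskip
\underbar{Step 3} (Pairing with $u$). For regular $p$, consider on $\partial U_p$ the measure $d\mu_p:=-G\,\partial_N\widehat u\,ds$. By definition,
\begin{equation}\label{f:mu}
\E_p(u,w)=-\int_{\partial U_p}\widehat w\,d\mu_p .
\end{equation}
On the segments, $d\mu_p=G\,ds$. On $\Sigma_p$ we have $\widehat u=1/\rho$, so the density of $\mu_p$ is positive by \eqref{f:signs}. Thus $\mu_p$ is a positive measure.

Take $w=-a\cdot\nabla u$ with $a\in\R^2$, so that $\widehat w=a\cdot e(\theta)$. By the symmetry of $\E_p$,
$$
-\int_{\partial U_p}a\cdot e(\theta)\,d\mu_p=\E_p(w,u)=\int_{\partial U_p}G\,\widehat u\,\partial_N\big(a\cdot e(\theta)\big)\,ds=0,
$$
because $\widehat u=0$ on the sides and $\partial_N\theta=0$ on $\Sigma_p$. So the image of $\mu_p$ under $\theta$ has its barycenter at the origin. By \eqref{f:theta} it has a nonzero absolutely continuous part. It therefore satisfies the assumptions of Lemma \ref{l:mink}.

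We also obtain $\E_p(u)=-\int_{\Sigma_p}\widehat u\,d\mu_p<0$. This persists at the nonregular values. Indeed, a fixed small neighbourhood of a point of $\Sigma_p$ gives a contribution which is bounded away from zero at all nearby levels.

\medskip
\underbar{Step 4} (The monotonicity formula). For $0<p<p_*$ set
$$
\Gamma(p):=\max_{z\in\R}\E_p(v-zu)=\E_p(v)+\frac{\E_p(u,v)^2}{|\E_p(u)|}.
$$
This function is locally absolutely continuous. The maximum is attained at $z_p=\E_p(u,v)/\E_p(u)$, and for almost every $p$
$$
\Gamma'(p)=\frac d{dp}\E_p(v)-2z_p\frac d{dp}\E_p(u,v)+z_p^2\frac d{dp}\E_p(u).
$$
Fix such a regular $p$, and let $k_p:=\widehat v-z_p\widehat u$. On $S_j$ we have $k_p=\delta_j$, whatever the value of $z_p$. By $(*)$, the restriction of $k_p$ to $\partial U_p$ is a Lipschitz function of $\theta$, which we still call $k_p$. We use \eqref{f:derivative}, discard the normal derivative of $k_p$, and change variable by \eqref{f:theta}:
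\begin{equation}\label{f:monotone}
-\Gamma'(p)=\int_{\Sigma_p}\frac G{|\nabla P|}\Big(|\nabla k_p|^2-|\nabla\theta|^2k_p^2\Big)\,ds\ \ge\ \frac12\,Q(k_p).
\end{equation}

The choice of $z_p$ means that $\E_p(u,v-z_pu)=0$. By \eqref{f:mu} this is $\int k_p\,d\mu_p=0$. Hence Step 3 and Lemma \ref{l:mink} give
$$
Q(k_p)\ge0\qquad\text{for almost every }p\in(0,p_*).
$$
If $p<m$, then $k_p(\theta_j)=\delta_j$ for all $j$ by $(*)$, and \eqref{f:interp} gives
$$
Q(k_p)\ge\A(\delta)\qquad\text{for almost every }p\in(0,m).
$$
Note that $m<p_*$. Therefore $\Gamma$ is nonincreasing, and
\begin{equation}\label{f:integrated}
\Gamma(p)\ge\Gamma(p')+\frac{m-p}2\,\A(\delta)\qquad\text{for }0<p<m<p'<p_* .
\end{equation}

\medskip
\underbar{Step 5} (The limit $p'\to p_*$). By \eqref{f:gradP}, $\nabla^2P(o)$ is a negative multiple of the identity. So, as $p'\to p_*$, the curve $\Sigma_{p'}$ is asymptotic to a circle of radius $r\to0$ around $o$. Let $w:=v-\frac{v(o)}{u(o)}u$. On $\Sigma_{p'}$ we have $w=O(r)$ and $|\nabla\log|\nabla u||=O(1/r)$. The second expression in \eqref{f:Ep} gives $\E_{p'}(w)=O(r^2)$. Since $\Gamma(p')\ge\E_{p'}(w)$,
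\begin{equation}\label{f:top}
\liminf_{p'\to p_*}\Gamma(p')\ge0 .
\end{equation}

\medskip
\underbar{Step 6} (The limit $p\to0$). The function $P$ vanishes only at the vertices. Near $A_j$, by \eqref{f:corner},
$$
P=b_j^2\gamma^2r^{2\gamma-2}\big(1+O(r^\sigma)\big),\qquad\widehat u=\frac r\gamma\sin(\gamma\phi)+O(r^{1+\sigma}),
$$
possibly with a smaller $\sigma>0$, and these expansions may be differentiated. So for small $p$ the set $\Sigma_p$ consists of $n$ arcs. After rescaling, the $j$-th arc is $C^1$-close to a circular arc around $A_j$, whose radius $r_j=r_j(p)$ tends to zero. On this arc,
$$
G=p\,(1+o(1)),\qquad-\partial_N\widehat u=\frac{\sin(\gamma\phi)}\gamma+o(1),\qquad\big|\nabla\log|\nabla u|\big|\le\frac C{r_j},\qquad|\widehat v|\le C,
$$
the last bound being \eqref{f:vbound}.

These estimates have three consequences. First, the integral over $\Sigma_p$ in the second expression of \eqref{f:Ep} is $O(p)$ for $w=\zeta=v$. Hence $\E_p(v)\to E(v)$. Second, by \eqref{f:mu},
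$$
|\E_p(u)|\ge C^{-1}p\sum_jr_j^2 .
$$
Third, by \eqref{f:mu} and \eqref{f:tangent},
$$
|\E_p(u,v)|=\Big|\sum_j\delta_j\int_{S_j\cap\{P<p\}}G\,ds-\int_{\Sigma_p}\widehat v\,d\mu_p\Big|\le Cp\sum_jr_j .
$$
Since $(\sum_jr_j)^2\le n\sum_jr_j^2$, we get $\E_p(u,v)^2/|\E_p(u)|=O(p)$. Therefore $\Gamma(p)\to E(v)$ as $p\to0$.

Together with \eqref{f:integrated} and \eqref{f:top}, this yields $E(v)\ge\frac m2\A(\delta)$. \qed

\section{Proof of Proposition \ref{p:compactness}}\label{s:proof-compactness}

Let $L(h)\le K$. By comparison with a strip, the minimal width of $D=D(h)$ is at least $\pi/\sqrt K$. The area of a convex set is at least half the product of its minimal width and its diameter. So the diameter of $D$ is bounded in terms of $K$. A vector $h\in\C_0$ has the least norm among its translates. Hence $\{h\in\C_0:L(h)\le K\}$ is bounded.

\medskip
(i) On $\{L_\e\le K\}$ we have in addition $\ell_j\ge\e/K$ for all $j$. So this set is compact in $\C_0$.

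\medskip
(ii) The polygon lies in the sector of opening $\beta:=\pi-\alpha_j$ at $A_j$. Take polar coordinates at $A_j$ in which this sector is $|\phi|<\beta/2$, and fix $\kappa$ with $1<\kappa<\min\{2,\pi/\beta\}$. The function
$$
\chi:=r^\kappa\big(\cos(\kappa\phi)-\cos(\kappa\beta/2)\big)
$$
is positive in the sector and vanishes on its boundary. Moreover
$$
-\Delta\chi=\kappa^2\cos(\kappa\beta/2)\,r^{\kappa-2},
$$
which is bounded below on $D$ by a positive constant depending only on $K$ and $\alpha_j$.

The heat kernel bound $\|u\|_\infty\le C\sqrt\lambda$ shows that $-\Delta u=\lambda u$ is bounded in terms of $K$. By the maximum principle, $u\le C\chi$ in $D$. Both functions vanish on $S_j$, so $|\nabla u|\le C\ell_j^{\kappa-1}$ on $S_j$. This proves (ii).

\medskip
(iii) Passing to a subsequence, $h^i\to h^\infty\in\overline\C$. By the bound on the width, $D(h^\infty)$ is a nondegenerate polygon. Let $J:=\{j:\ell_j(h^\infty)=0\}$, and assume by contradiction that $J\ne\emptyset$.

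Remove from $D(h^i)$ the sides with index in $J$, that is, consider
$$
\widetilde D^i:=\{x:x\cdot\nu_j<h^i_j\ \ \forall j\notin J\}.
$$
These polygons contain $D(h^i)$ and converge to $D(h^\infty)$. Let $\tilde h^i\in\overline\C$ be their support numbers in all the $n$ directions, and let $d:=\tilde h^i-h^i$. Then $d_j\ge0$ for all $j$, $d_j=0$ for $j\notin J$, and $d\to0$ as $i\to\infty$. For $j\in J$ we have $\ell_j(\tilde h^i)=0$, so $\ell_j(-d)=\ell_j(h^i)$.

By translation invariance, $h^i$ is a critical point of $L_{\e_i}$ in $\C$. Differentiating in the direction $-d$ and using \eqref{f:hadamard}, we obtain
$$
0=\sum_{j\in J}d_j\int_{S_j}\big(|\nabla u|^2-1\big)\,ds-\e_i\Big(\sum_{j\in J}\frac1{\ell_j(h^i)}-\sum_{j\notin J}\frac{\ell_j(d)}{\ell_j(h^i)^2}\Big),
$$
where $u$ and $S_j$ refer to $D(h^i)$. For large $i$, the first sum is nonpositive by (ii), and the expression in parentheses tends to $+\infty$. So the right-hand side is negative, a contradiction.

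Hence $h^\infty\in\C_0$. Since $L_\e\to L$ in $C^1_{\rm loc}(\C_0)$, it is a critical point of $L$. \qed

\end{document}
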